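# On Order-Dependent Feigenbaum Constants of the Fractional Logistic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical results suggest that maps with power-law memory have the same universal constant of period doubling as regular maps. We prove that fractional maps also have universal constants of their own. For every order $0<\alpha<1$ and every large integer $p$, the fractional and fractional difference logistic maps have cascades of bifurcation points of periods $p,p^2,p^3,\dots$ that obey both Feigenbaum laws. The two constants are the same for both maps and for all time steps, but they depend on the order: they grow as $p^{2+2\alpha}$ and $p^{1+\alpha}$. The proof constructs a renormalization fixed point in which the memory survives, and it uses no computer.

## 1 Introduction

In 2008, Tarasov and Zaslavsky derived fractional maps from equations of kicked systems [2]. Edelman introduced the fractional logistic map (FLM) in 2013 [3] and studied its fractional difference counterpart (FDLM) in 2014 [4]. Simulations of both maps showed cascades of bifurcations. In 2017 he noted that the existence of Feigenbaum constants for such maps, and their dependence on the order $\alpha$, had not been investigated [5].

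The question became precise once algebraic equations were found for asymptotic cycles [6,7] and their bifurcation points [8]. Having solved them numerically for $\alpha=0.5$, Edelman, Helman, and Smidtaite conjectured that period doubling in fractional maps has the regular constant $\delta=4.669\ldots$. The review [1] concludes that the FLM and the FDLM are asymptotically much like the regular logistic map, and it asks for a proof of universality in fractional dynamics. We know of no published proof of a Feigenbaum law for a fractional map.

In this paper we prove universality for period-$p$-tupling with large $p$, at every order $0<\alpha<1$. The constants depend on $\alpha$, so the conjecture cannot be extended from doubling to all cascades. The doubling conjecture itself is not decided here. As in [8], cycles and bifurcation points are solutions of algebraic equations. We make no claim that our cycles are stable, and we expect that they are not.

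## 2 The Regular Logistic Map

The scaling laws of period doubling were discovered by Feigenbaum, Coullet, and Tresser [9] and extended to $p$-tupling in [10]. Lanford gave a computer-assisted proof for doubling [11], and Lyubich treated all bounded combinatorial types [12]. The constants of a regular map with a quadratic maximum depend only on the combinatorial type of the cascade. Weak finite memory does not change the constant of doubling [13,14].

We borrow two ideas from regular dynamics. Eckmann, Epstein, and Wittwer used a large period $p$ to obtain a small parameter [15]; the constants of their cascades grow exponentially with $p$. The second idea is to rescale the return map near a homoclinic tangency, which in dissipative regular systems gives the quadratic map [16]. With power-law memory, the limit turns out to be a different equation:

$$u_t^2=c+\sum_{j\ge1}j^{-1-\alpha}u_{t-j}. \tag{1}$$

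The resulting dependence on $\alpha$ is analogous to that of critical exponents in systems with long-range interactions [17].

## 3 Defining cascades in fractional logistic maps

Throughout, $0<\alpha<1$. We put $w_j=j^{-1-\alpha}$ for $j\ge1$ and $w_j=0$ otherwise, and

$$W=\sum_j w_j,\qquad \eta=\sum_j(-1)^{j-1}w_j,\qquad \nu=1+2\alpha,\qquad \langle j\rangle=1+|j| .$$

The shift of sequences is denoted by $\sigma$.

### 3.1 The maps and their cycles

With $G_K(x)=x-Kx(1-x)$ and time step $h>0$, both maps have the form

$$x_n=x_0-\theta\sum_{k=0}^{n-1}U_{n-1-k}\,G_K(x_k).$$

In the FLM, $U_n=(n+1)^{\alpha-1}$ and $\theta=h^\alpha/\Gamma(\alpha)$. In the FDLM, $U_n=\Gamma(n+\alpha)/(\Gamma(\alpha)\,n!)$ and $\theta=h^\alpha$. Let $U(z)=\sum U_nz^n$ and $1/U(z)=1-\sum_{j\ge1}\omega_jz^j$.

**Lemma 1.** *For both maps, $\omega_j\ge0$, $\sum\omega_j=1$, and $\omega_j\le1/8$ for $j\ge2$. Moreover, $\omega_j=\kappa j^{-1-\alpha}+O(j^{-\nu})$ with $\kappa>0$.*

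*Proof.* For the FDLM, $1/U=(1-z)^\alpha$, and the claims follow from the binomial series.

For the FLM, $U_n$ is log-convex, so $\omega_j\ge0$ by Kaluza's theorem [18]. Since $U(1)=\infty$, we have $\sum\omega_j=1$. Put $s=1-\alpha$. For $n\ge2$, the relation $U_n=\sum_{j=1}^n\omega_jU_{n-j}$ gives

$$\omega_n\le(n+1)^{-s}-(2n)^{-s}\le s(n+1)^{-s}\ln\frac{2n}{n+1}\le\frac{\ln(2n/(n+1))}{e\ln(n+1)}\le\frac1{3e}<\frac18,$$

because $8n^3\le(n+1)^4$.

Next, $U(z)=\int_0^1(1-rz)^{-1}d\mu(r)$ for a positive measure $\mu$, so $U$ has no zeros in $\mathbb C\setminus[1,\infty)$. Near $z=1$, the expansion of the polylogarithm gives $U=\Gamma(\alpha)(1-z)^{-\alpha}+O(1)$. Hence $1/U=(1-z)^\alpha/\Gamma(\alpha)+O(|1-z|^{2\alpha})$, and the transfer theorem [19, Ch. VI] gives the asymptotics. ∎

After a discrete Fourier transform, the equations of [6] for an asymptotic $l$-cycle say that $\sum_{t=1}^lG_K(x_t)=0$ and that $\hat x=-\theta zU(z)\hat G_K$ at the $l$-th roots of unity $z\ne1$. Thus asymptotic cycles are exactly the periodic solutions of $x_{t+1}=\sum_j\omega_jx_{t+1-j}-\theta G_K(x_t)$. Put

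$$y=\theta Kx,\qquad 2c=\omega_1+\theta(K-1),\qquad \kappa_j=\omega_{j+1}.$$

The equation becomes

$$y_{t+1}=2cy_t-y_t^2+(\kappa*y)_t,\qquad(\kappa*y)_t=\sum_{j\ge1}\kappa_jy_{t-j}. \tag{2}$$

A parameter is a *bifurcation point* of an $l$-cycle if the linearized equation has a nonzero solution with $v_{t+l}=-v_t$. This is the determinant condition of [8] and [1, Theorem 3], written for an arbitrary period.

**Theorem 1.** *Let $0<\alpha<1$. For every $p\ge p_0(\alpha)$ there are numbers $\delta_p(\alpha),\lambda_p(\alpha)>1$ with the following property. The FLM and the FDLM, with any $h>0$, have real cycles $x^{(n)}$ of minimal periods $p^n$ with real bifurcation points $K_n$ such that*

$$\lim_{n\to\infty}\frac{K_n-K_{n-1}}{K_{n+1}-K_n}=\delta_p(\alpha),\qquad \lim_{n\to\infty}\frac{x^{(n)}_{p^{n-1}}-x^{(n)}_0}{x^{(n+1)}_{p^{n}}-x^{(n+1)}_0}=\lambda_p(\alpha).$$

*There are constants $\Psi,V_\alpha>0$, depending only on $\alpha$, such that as $p\to\infty$,*

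$$\delta_p(\alpha)\sim\frac{p^{2+2\alpha}}{\Psi V_\alpha^2},\qquad\lambda_p(\alpha)\sim\frac{p^{1+\alpha}}{\Psi V_\alpha}. \tag{3}$$

### 3.2 Systems with power-law memory and their folds

We need a class of equations that is closed under renormalization. Let $Z_t=(u_t,\varphi_t)\in\mathbb C^2$, $t\in\mathbb Z$. Consider bounded holomorphic functions $F(c,Z)$ on the set $|c|<R$, $\|Z\|_\infty<R$ that satisfy

$$|F(c,Z)-F(c,Z')|\le L\sum_j\langle j\rangle^{-\nu}|Z_j-Z'_j|. \tag{4}$$

With the norm $\sup|F|+\inf L$, they form a Banach space. A *system* $\mathcal S=(F,M)$ is a pair of such functions. Its equations are

$$F(c,\sigma^tZ)=0,\qquad\varphi_t=\sum_sw_{t-s}M(c,\sigma^sZ),\qquad t\in\mathbb Z. \tag{5}$$

All the slowly decaying memory is thus carried by the field $\varphi$. A system is real if it takes real values at real arguments.

Eq. (1) is the system $\mathcal S_\infty$ with $F=c+\varphi_0-u_0^2$ and $M=u_0$. By Lemma 1, Eq. (2) is the system with $M=u_0$ and

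$$F=2cu_0-u_0^2-u_1+\kappa\varphi_0+\sum_{j\ge1}(\kappa_j-\kappa w_j)u_{-j}.$$

Both are defined for every $R$. We take $R$ larger, by at least one, than the moduli of the particular solutions and parameters found in Sections 4.4, 4.5, and 5.

Let $\hat Z$ be a real nonconstant solution of Eq. (5) at $c=c_*$, lying strictly inside the domain and having the same limit as $t\to\pm\infty$. Consider the constrained equations

$$u_0=\xi,\qquad F(c,\sigma^tZ)=0\ \ (t\ne0),\qquad\varphi_t=g+\sum_sw_{t-s}M(c,\sigma^sZ). \tag{6}$$

Suppose that their Jacobian $\hat A$ at $\hat Z$ is invertible on $\ell^\infty$. They then define $Z(c,\xi,g)$ near $(c_*,\hat u_0,0)$, and we put

$$f(c,\xi,g)=F(c,Z),\qquad V(c,\xi,g)=\sum_t\partial_\xi M(c,\sigma^tZ).$$

The sum converges by Lemma 2 below. We call $(c_*,\hat Z)$ a *fold* if, at $(c_*,\hat u_0,0)$,

$$f_\xi=0,\qquad f_{\xi\xi}\,f_c\,f_g\,V\ne0.$$

A fold is a nondegenerate homoclinic tangency that both responds to the memory field and generates it.

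**Theorem 2 (universality).** *For every $p\ge p_0(\alpha)$ there are $\delta_p,\lambda_p$, depending only on $\alpha$ and $p$ and satisfying Eq. (3), with the following property. Let $\mathcal S$ be any real system with a fold, and let $q\ge q_0(\mathcal S)$. Then $\mathcal S$ has real cycles $Z^{(n)}$ of minimal periods $qp^{n-1}$ with real bifurcation points $c_n$ such that*

$$c_n-c_\infty\sim C_1\delta_p^{-n},\qquad u^{(n)}_{qp^{n-2}}-u^{(n)}_0\sim C_2\lambda_p^{-n},\qquad C_1C_2\neq0 .$$

## 4 Properties of the renormalization

### 4.1 Decay of inverse matrices

For $1\le p\le\infty$, let

$$m(j)=\langle j\rangle^{1+\alpha}(1+|j|/p)^\alpha .$$

Then $m(j)\le\langle j\rangle^\nu$, $m(2j)\le8m(j)$, and $\log m$ is 3-Lipschitz. Consequently, uniformly in $p$,

$$\sum_r\frac1{m(t-r)\,m(r-s)}\le\frac C{m(t-s)}. \tag{7}$$

The next lemma is a uniform version of a result of Jaffard [20].

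**Lemma 2.** *Suppose that $|A_{ts}|\le C_0/m(t-s)$ and $\|A^{-1}\|_{\ell^\infty\to\ell^\infty}\le C_0$. Then $A^{-1}$ is given by a matrix with $|A^{-1}_{ts}|\le C/m(t-s)$, where $C$ depends only on $C_0$ and $\alpha$.*

*Proof.* Fix $s$, and let $D$ be the diagonal matrix with $D_t=\min\{N,m((t-s)/L)\}$. We estimate the row sums of $DAD^{-1}-A$.

The entries with $|t-r|\le\sqrt L$ contribute $O(L^{-1/2})$. For the others we use

$$\frac{D_t}{D_r}\le C+C\,\frac{m((t-r)/L)}{m((r-s)/L)},\qquad\frac{m(j/L)}{m(j)}\le C\big(\langle j\rangle^{-1-\alpha}+L^{-1-\alpha}\big),$$

together with $\sum_r1/m(r/L)\le CL$. These entries contribute $O(L^{-\alpha/2})$.

For a fixed large $L$, the inverse of $DAD^{-1}$ is therefore bounded independently of $s,N,p$. Applying it to the $s$-th unit vector and letting $N\to\infty$ gives the bound on the $s$-th column. The matrix formed by these columns is a right inverse of $A$ on $\ell^\infty$, so it equals $A^{-1}$. ∎

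### 4.2 Reduction to every $p$-th point

Fix a real system $\mathcal S^0$ with a fold $(c_*,\hat Z)$. Constants $C$ do not depend on $p$, and $o(1)$ refers to $p\to\infty$. Put $\rho=p^{-1-\alpha}$, so that $m(lp)\asymp\rho^{-1}\langle l\rangle^\nu$ for $l\ne0$.

Divide time into blocks $I_k=\{t:-p/2\le t-kp<p/2\}$, and let $k(t)$ be the index of the block containing $t$. Let $Z^p$ be the $p$-periodic sequence equal to $\hat Z$ on $I_0$. We subtract from the kernel its block version:

$$H(t,s)=w_{t-s}-\rho\,w_{k(t)-k(s)}.$$

For $|t-s|\ge2p$, the mean value theorem gives $|H(t,s)|\le Cp|t-s|^{-2-\alpha}$. Therefore

$$|H(t,s)|\le\frac C{m(t-s)},\qquad\sum_s|H(t,s)-w_{t-s}|=Wp^{-\alpha}. \tag{8}$$

Given bounded sequences $\xi$ and $g$, consider

$$u_{kp}=\xi_k,\qquad F(c,\sigma^tZ)=0\ \ (t\notin p\mathbb Z),\qquad\varphi_t=g_{k(t)}+\sum_sH(t,s)M(c,\sigma^sZ). \tag{9}$$

**Lemma 3.** *For every small $r_1>0$ there is $r>0$ such that the following holds for large $p$. If $(\mathcal S,c,\xi,g)$ is within $r$ of $(\mathcal S^0,c_*,\hat u_0,0)$, then Eq. (9) has a unique solution $Z$ within $r_1$ of $Z^p$. It is holomorphic in these data, and shifting $\xi,g$ by one shifts $Z$ by $p$. The Jacobian $A$ of Eq. (9) satisfies $|A^{-1}_{ts}|\le C/m(t-s)$. Finally, $\|Z-Z^p\|_\infty\to0$ when $p\to\infty$ and the data tend to $(\mathcal S^0,c_*,\hat u_0,0)$.*

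*Proof.* First take the central data and $Z=Z^p$. We have $Z^p-\hat Z=o(1)$ uniformly on $|t|\le3p/4$. By Eqs. (4) and (8), the residual of Eq. (9) is $o(1)$.

By Cauchy's estimate, the partial derivatives of $F$ and $M$ also satisfy Eq. (4) on a smaller ball. Hence, in the rows $|t-kp|\le5p/8$, the matrix $A$ differs from the translate $\hat A_k$ of $\hat A$ by $o(1)$ in row sums.

Choose $C/p$-Lipschitz cutoffs $\chi_k,\tilde\chi_k$ supported in these rows, with values in $[0,1]$, such that $\sum\chi_k=1$ and $\tilde\chi_k\chi_k=\chi_k$. Their commutators with $A$ and $\hat A_k$ are bounded by

$$C\sum_j\langle j\rangle^{-1-\alpha}\min(1,|j|/p)=O(p^{-\alpha}).$$

At most two supports meet at any point. It follows that $A\sum_k\tilde\chi_k\hat A_k^{-1}\chi_k=I+o(1)$ and that $\|\chi_kv\|\le C\|Av\|+o(1)\|v\|$. So $A$ has a uniformly bounded inverse.

The equations are uniformly bounded and holomorphic near the central data. The contraction principle therefore gives $Z$, and the Jacobian stays uniformly invertible throughout the $r_1$-ball. Eqs. (4), (7), and (8) give $|A_{ts}|\le C/m(t-s)$, so Lemma 2 applies. ∎

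Define the reduced functions

$$\Phi(c,\xi,g)=F(c,Z),\qquad\mu(c,\xi,g)=\sum_{s\in I_0}M(c,\sigma^sZ).$$

The solution $Z$ of Eq. (9) solves Eq. (5) if and only if, for all $k$,

$$\Phi(c,\sigma^k\xi,\sigma^kg)=0,\qquad g_k=\rho\sum_lw_{k-l}\,\mu(c,\sigma^l\xi,\sigma^lg). \tag{10}$$

**Lemma 4.** *After $r$ is decreased, the following hold uniformly in the data.*

*(a) $|\mu|+|\partial_c\mu|\le Cp$, $\ |\partial_{\xi_0}\mu|\le C$, and $|\partial_{g_l}\mu|\le Cp\langle l\rangle^{-\nu}$.*

*(b) $|\partial_{g_l}\Phi|+|\partial_{\xi_l}\mu|\le Cp^{-\alpha}\langle l\rangle^{-\nu}$ for $l\ne0$.*

*(c) $|\partial_{\xi_l}\Phi|\le Cp^{-\alpha/2}\rho\,\langle l\rangle^{-\nu}$ for $l\ne0$.*

*(d) $\Phi=f(c,\xi_0,g_0)+o(1)$ and $\partial_{\xi_0}\mu=V(c,\xi_0,g_0)+o(1)$, where $f$ and $V$ are computed for $\mathcal S$.*

*Proof.* Lemma 3 gives

$$|\partial_{\xi_l}Z_t|\le\frac C{m(t-lp)},\qquad|\partial_{g_l}Z_t|\le\sum_{s\in I_l}\frac C{m(t-s)}.$$

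With Eq. (7) and Cauchy's estimate in $c$, this proves (a) and (b).

(c) Direct summation gives only $C\rho\langle l\rangle^{-\nu}$, so a cancellation is needed. Let $J$ be the matrix $A$ with each constraint row $u_{kp}$ replaced by the gradient of $F(c,\sigma^{kp}Z)$. Let $v=\partial_{\xi_l}Z$. Then $Jv$ vanishes outside the replaced rows.

Take the row vector $-DF(c,Z)A^{-1}$, replace its entries at the constraint rows by $\delta_{k0}$, and call the result $\psi$. Then $|\psi_t|\le C/m(t)$. The row vector $\psi J$ vanishes except at the entries $u_{kp}$, where it equals $\partial_{\xi_k}\Phi$.

Let $\chi$ be the indicator of $I_l$. We have $\psi J\chi v=\partial_{\xi_l}\Phi$ and $\psi\chi Jv=0$, so

$$\partial_{\xi_l}\Phi=\sum_{t,s}\psi_tJ_{ts}v_s\,\big(\chi(s)-\chi(t)\big). \tag{11}$$

The three increments $t$, $s-t$, and $lp-s$ add up to $lp$. One of them has modulus at least $|l|p/3$, and it supplies a factor $C/m(lp)$.

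The terms in which two increments exceed $\sqrt p$ contribute at most

$$\frac C{m(lp)}\sum_{|j|>\sqrt p}\frac1{m(j)}\le\frac{Cp^{-\alpha/2}}{m(lp)}.$$

If only $t$, or only $lp-s$, exceeds $\sqrt p$, then $\chi(s)=\chi(t)$ and the term vanishes.

There remain the terms with $|t|\le\sqrt p$ and $|s-lp|\le\sqrt p$. Here $J_{ts}$ consists of a derivative of $F$ and of the sum $-\sum_iH(t,i)\,\partial_{s-i}M$. For $|j|>\sqrt p$ we have $\langle j\rangle^{-\nu}\le Cp^{-\alpha/2}/m(j)$. This controls the derivative of $F$ and, by Eq. (7), the terms with $|s-i|>\sqrt p$. For $|s-i|\le\sqrt p$,

$$|H(t,i)|=|w_{t-i}-w_{-lp}|\le\frac{Cp^{-1/2}}{m(lp)}.$$

Thus $|J_{ts}|\le Cp^{-\alpha/2}/m(lp)$ for these terms, and (c) follows.

(d) Let $Z^\infty$ solve Eq. (6) with the data $(\mathcal S,c,\xi_0,g_0)$. Let $\tilde Z$ equal $Z$ on $I_0$ and $Z^\infty$ elsewhere. The residual of Eq. (6) at $\tilde Z$ is bounded, and it is $O(p^{-\alpha})$ for $|t|\le p/4$.

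Apply Lemma 2, with $p=\infty$, to the Jacobian averaged over the segment from $Z^\infty$ to $\tilde Z$. This gives $Z_t-Z^\infty_t=O(p^{-\alpha})$ for $|t|\le p/8$, which proves the claim for $\Phi$.

By Cauchy's estimate, each term of the sum $\partial_{\xi_0}\mu$ converges uniformly to the corresponding term of $V$. The terms are dominated by $C\langle s\rangle^{-1-\alpha}$, so the sums converge. ∎

### 4.3 Rescaling

**Proposition 1.** *There is $\varepsilon_0>0$ such that, for large $p$, each system with $\|\mathcal S-\mathcal S^0\|<\varepsilon_0$ determines a system $\mathcal R_p\mathcal S$ and numbers $\bar c,\bar\xi,a,d$ with $ad\neq0$. They depend holomorphically on $\mathcal S$, are real when $\mathcal S$ is real, and have the following properties.*

*(i) $\|\mathcal R_p\mathcal S-\mathcal S_\infty\|\le Cp^{-\alpha/2}$.*

*(ii) A solution $Z'$ of $\mathcal R_p\mathcal S$ at $c'$ gives a solution $Z$ of $\mathcal S$ at $c=\bar c+dc'$ with $u_{kp}=\bar\xi+au'_k$. Minimal periods are multiplied by $p$. An $l$-antiperiodic solution of the linearized equations with nonzero $u$-component gives a $pl$-antiperiodic one with nonzero $u$-component.*

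*(iii) As $p\to\infty$ and $\mathcal S\to\mathcal S^0$, we have $\bar c\to c_*$, $\|Z-Z^p\|_\infty\to0$, and*

$$\frac a\rho\to-\frac{2f_gV}{f_{\xi\xi}},\qquad\frac d{\rho^2}\to-\frac{2f_g^2V^2}{f_{\xi\xi}f_c}.$$

*Proof.* For constant sequences $\xi$ and $g$, consider the three equations

$$\Phi=0,\qquad\partial_{\xi_0}\Phi=0,\qquad g=\rho W\mu.$$

By Lemma 4, they converge uniformly to $f=f_\xi=g=0$. For $\mathcal S^0$ the limit has a simple root $(c_*,\hat u_0,0)$, with determinant $f_cf_{\xi\xi}$. So for small $\varepsilon_0$ and large $p$ there is a unique nearby root $(\bar c,\bar\xi,\bar g)$, holomorphic in $\mathcal S$.

Let $\bar\mu$ be the value of $\mu$ at this root, and evaluate there

$$P_c=\partial_c\Phi,\qquad P_g=\partial_{g_0}\Phi,\qquad P_2=-\tfrac12\partial^2_{\xi_0}\Phi,\qquad P_\mu=\partial_{\xi_0}\mu.$$

By Lemma 4(d), these four numbers are bounded and bounded away from zero. Put

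$$a=\frac{\rho P_gP_\mu}{P_2},\qquad b=\rho P_\mu a,\qquad d=\frac{P_gb}{P_c}.$$

Then $a\asymp\rho$ and $b,d\asymp\rho^2$. Substitute $c=\bar c+dc'$, $\xi=\bar\xi+au'$, and $g=\bar g+b\varphi'$, and define $\mathcal R_p\mathcal S$ by

$$F'=\frac\Phi{P_gb},\qquad M'=\frac{\rho(\mu-\bar\mu)}b .$$

For large $p$, these functions are defined for $|c'|<R$, $\|Z'\|_\infty<R$, and Eq. (10) becomes Eq. (5) for $(F',M')$. Statement (iii) follows from Lemmas 3 and 4(d).

Both $F'$ and $M'$ vanish at the origin, so (i) reduces to estimates of first derivatives. All the points involved lie within $O(\rho)$ of the root. By Lemma 4(b),(c) and Cauchy's estimate in $\xi_0$, we have $\sum_{l\ne0}|\partial_{\xi_0}\partial_{\xi_l}\Phi|\le C\rho$. Hence

$$\partial_{\xi_0}\Phi=-2P_2au'_0+O(\rho^2).$$

Since $P_2a^2=P_gb$, we obtain

$$\partial_{u'_0}F'=-2u'_0+O(\rho),\qquad\partial_{c'}F',\ \partial_{\varphi'_0}F',\ \partial_{u'_0}M'=1+O(\rho).$$

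Lemma 4(a) gives $\partial_{c'}M'=O(\rho p)=O(p^{-\alpha})$. By Lemma 4(a)–(c), every remaining derivative with respect to $u'_l$ or $\varphi'_l$ is $O(p^{-\alpha/2}\langle l\rangle^{-\nu})$. This proves (i).

For every $Z'$, the residual of $\mathcal S$ at the corresponding $Z$ is a fixed linear image of the residual of $\mathcal R_p\mathcal S$ at $Z'$. Differentiating this identity transfers solutions of the linearized equations. Periodicity and antiperiodicity are transferred by Lemma 3.

It remains to check minimal periods. The sequence $\hat Z$ is nonconstant and converges at infinity. So on a fixed finite set of times it differs by a fixed positive amount from each of its nontrivial shifts. For large $p$, the same holds for $Z^p$ and its shifts by non-multiples of $p$. If $r_1$ is small, every period of $Z$ is therefore of the form $pl$. Then $\xi$ has period $l$, and by Eq. (10) so does $g$. Hence $Z'$ has period $l$. ∎

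### 4.4 A fold of the limit equation

To iterate $\mathcal R_p$, we need a fold of $\mathcal S_\infty$. Eq. (1) is the recursion $u_t=\pm\sqrt{Q_t}$ with $Q_t=c+\sum_jw_ju_{t-j}$. We look for a solution with $u_0=0$ and $u_t\ne0$ for $t\neq0$.

The linearization $v\mapsto2u_tv_t-\sum_jw_jv_{t-j}$, with row $0$ replaced by $v_0$, is lower triangular with a nonzero diagonal. Suppose that $u_t\to u_\infty$ and that

$$2u_\infty-\sum_jw_jz^j\ne0\quad\text{for }|z|\le1. \tag{12}$$

Then this operator is invertible on $\ell^\infty$, on $\ell^1$, and on null sequences, on the line or on a half-line. Indeed, Wiener's lemma and a Neumann series solve the equations near $\pm\infty$, and finitely many steps of the recursion solve the rest.

Condition (12) holds if $2u_\infty>W$. It also holds if $2u_\infty<-\eta$. To see this, write $w_j=\int_0^1r^jd\mu(r)$ with a positive measure; then $\operatorname{Re}\sum w_jz^j\ge-\eta$ for $|z|\le1$.

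The past does not depend on $u_0$, so $f(c,\xi,g)=Q_0(c+g)-\xi^2$. We therefore have a fold as soon as

$$\Psi:=\frac{dQ_0}{dc}\neq0,\qquad V_\alpha:=\sum_{t\ge0}v_t\neq0,$$

where $v_0=1$ and $2u_tv_t=\sum_{j=1}^tw_jv_{t-j}$ for $t\ge1$.

Let $\tau_t=\sum_{j>t}w_j$, and note that $\tau_{t-1}\ge tw_t/\alpha$. Put

$$c^\flat=\eta^2/4+W\eta/2 .$$

**Proposition 2.** *For every $0<\alpha<1$, the system $\mathcal S_\infty$ has a fold with $\Psi>0$, $V_\alpha>0$, $\hat u_1>\hat u_0=0$, and $c_*\ne c^\flat$.*

#### 4.4.1 Proof for $1/2\le\alpha<1$

Here $W\le\zeta(3/2)<2.62$. Take $c_*=4-2W$, $u_t=2$ for $t\le-2$, and $u_{-1}=-2$. Then $u_0=0$. Choose plus signs for all $t\ge1$.

We claim that $0.7\le u_t\le2$ for $t\ge1$. By induction,

$$4\ge Q_t\ge4-1.3\sum_{j<t}w_j-2w_t-4w_{t+1}.$$

The right side increases with $\alpha$, so we may evaluate it at $\alpha=1/2$. For $t=1$ it exceeds $0.58$. For $t\ge2$ it is at least

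$$4-1.3W+w_t\Big(2.6t-2-\frac{4t}{t+1}\Big)>0.59 .$$

This proves the claim.

The number $\ell=\liminf u_t$ satisfies $\ell^2\ge c_*+W\ell$, that is, $(\ell-2)(\ell+2-W)\ge0$. Since $\ell\ge0.7>W-2$, we get $u_t\to2$. Condition (12) holds because $W<4$.

For $c$ near $c_*$, the past equals the positive root $\beta$ of $\beta^2=c+W\beta$, and $Q_0=\beta^2-2\beta$. Hence $\Psi=2/(4-W)$. All the $v_t$ are positive, so $V_\alpha>0$.

Finally, at $c^\flat$ the positive root is

$$W+\eta/2=\tfrac32w_1+\tfrac12w_2+\tfrac32w_3+\dots\ge5\pi^2/24>2 .$$

Thus $c^\flat\neq c_*$. ∎

#### 4.4.2 Proof for $0<\alpha<1/2$

Let $\beta$ be the unique positive root of

$$(\beta+1+2w_2)^2=1+2/\beta .$$

Put $c_*=\beta^2+W\beta$. The constant solutions of Eq. (1) are then $-\beta$ and $\beta_+=W+\beta$. Put $\gamma=(1+3w_2)/2$. Since $1/3<w_2<1/2$, we have $\gamma>1$.

We first show that

$$2\beta\ge1/\gamma>\eta. \tag{13}$$

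At $\beta=1/(1+3w_2)$, the left side of the equation for $\beta$ is convex in $w_2$, and the right side is $3+6w_2$. The left side is the smaller one at $w_2=1/3$ and at $w_2=1/2$, hence also between them. This gives the first inequality. Convexity of $w_j$ gives $\eta\le1-w_2/2$, and $1-w_2/2<2/(1+3w_2)$. This gives the second.

In particular, $-\beta$ satisfies Eq. (12), and $c_*>c^\flat$.

The next lemma says that a run of minus signs leads from $\beta_+$ to $-\beta$. It is a two-step version of Kaluza's argument.

**Lemma 5.** *The equations*

$$(2\beta+e_t)e_t+\sum_{j=1}^tw_je_{t-j}=(W+2\beta)\tau_t,\qquad t\ge0, \tag{14}$$

*have a positive solution, and it tends to zero.*

*Proof.* Put $a_t=2\beta+e_t$, $q_j=w_{j+1}/w_j$, and $r_t=\tau_{t+1}/\tau_t$. By log-convexity, $q_j$ and $r_t$ increase, and $q_{t+1}\le r_t<1$. Also $e_0=W\geq2$ and $r_1\ge1-\alpha/2$.

Suppose that $e_0,\dots,e_t>0$. It suffices to show that Eq. (14) prescribes a positive value for $a_{t+1}e_{t+1}$. Subtracting $r_t$ times equation $t$ from equation $t+1$ gives

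$$a_{t+1}e_{t+1}=(r_ta_t-1)e_t+\sum_{j=1}^t(r_tw_j-w_{j+1})e_{t-j}. \tag{15}$$

All coefficients in the sum are positive.

*Case 1: $r_ta_t>1$.* The right side of Eq. (15) is positive. This covers $t=0$, since $r_0a_0>W-1\ge1$.

*Case 2: $e_{t-1}\ge e_t$.* This covers $t=1$, because Eq. (14) gives $e_1<e_0$. The right side of Eq. (15) is at least $[r_t(1+2\beta)-1-w_2]e_t$. By Eq. (13), this is positive if $3r_t>1+3w_2$. That inequality follows from $r_t\ge1-\alpha/2$, $w_2\le1/2-\alpha/4$, and $\alpha<1/2$.

*Case 3: $t\ge2$ and $a_{t-1}<a_t\le1/r_t$.* Put $\gamma'=r_{t-1}(\gamma-r_t)>0$ and $B_j=w_{j+2}-\gamma w_{j+1}+\gamma'w_j$. Then

$$\sum_{j\ge t}B_j=\tau_{t+1}-\gamma\tau_t+\gamma'\tau_{t-1}=0 .$$

Combining equations $t+1$, $t$, and $t-1$ with the weights $1,-\gamma,\gamma'$ gives

$$a_{t+1}e_{t+1}=(\gamma a_t-1)e_t+(\gamma-w_2-\gamma'a_{t-1})e_{t-1}-\sum_{j=1}^{t-1}B_je_{t-1-j}.$$

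The first coefficient is positive by Eq. (13). The second is positive because $\gamma'a_{t-1}<\gamma-r_t\le\gamma-w_2$. It remains to show that $B_j\le0$ for $j<t$.

Direct substitution gives $B_1\tau_{t-1}=w_t(q_t+1-\gamma)-\Lambda\tau_{t-1}$, where

$$\Lambda=1-w_3-\gamma(1-w_2)=\tfrac13(1-3^{-\alpha})+\tfrac32\big(w_2-\tfrac13\big)^2\ge0.28\,\alpha .$$

Thus $\Lambda\tau_{t-1}\ge0.28\,tw_t$. For $t\ge3$ we have $q_t+1-\gamma<t/(t+1)\le t/4$. For $t=2$ we have $q_2\le1.54\,w_2$, so $q_2+1-\gamma\le0.52$. In both cases $B_1<0$.

As a function of real $j$, the ratio $B_j/w_j$ has derivative

$$(1+\alpha)j^\alpha\big[2(j+2)^{-2-\alpha}-\gamma(j+1)^{-2-\alpha}\big].$$

This changes sign at most once, from negative to positive. Since $B_1<0$, once $B_j$ is positive it stays positive. As $\sum_{j\ge t}B_j=0$, no $B_j$ with $j<t$ is positive.

This completes the induction. Eq. (14) then gives $2\beta e_t\le(W+2\beta)\tau_t\to0$. ∎

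We now build the fold. Take $u_t=-\beta$ for $t\le-3$, $u_{-2}=\beta$, and $u_{-1}=-\sqrt{\beta^2+2\beta}$. Then

$$Q_0=\beta\big[\beta+1+2w_2-\sqrt{1+2/\beta}\,\big]=0 .$$

The bracket has a positive derivative in $\beta$, and $c=\beta^2+W\beta$ increases with $\beta$. So $\Psi>0$.

First choose plus signs for all $t\ge1$. Since $u_{-1}+\beta=-\beta^2-2\beta w_2$, induction gives

$$Q_t\ge\beta^2(1-w_{t+1})+2\beta(w_{t+2}-w_2w_{t+1})>0 .$$

Also $u_t\le\beta_+$, and $\ell=\liminf u_t\ge0$ satisfies $\ell^2\ge c_*+W\ell$. Hence $u_t\to\beta_+$. The corresponding sequence $v^+$ is positive. It is summable because $2\beta_+>W$.

Now switch to minus signs at a late time $T$, and write $u_{T+t}=-\beta-e_t$. We obtain Eq. (14), with the right side changed by a null sequence of norm at most $\sum_iw_i|u_{T-i}-\beta_+|$. This norm tends to zero as $T\to\infty$.

The linearization of Eq. (14) at the solution of Lemma 5 is invertible on null sequences and on $\ell^1$. By the implicit function theorem, for large $T$ there is a solution with $u_t<0$ for $t\ge T$ and $u_t\to-\beta$.

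For $t<T$ we have $v_t=v_t^+$. For $t\ge T$, the sequence $v$ solves an equation that is invertible on $\ell^1$ uniformly in $T$. Its right side has norm $\sum_{s<T}v^+_s\tau_{T-1-s}$, which tends to zero. Hence $V_\alpha\to\sum_tv_t^+>0$ as $T\to\infty$. We fix one large $T$, and Proposition 2 is proved. ∎

### 4.5 The Feigenbaum constants

*Proof of Theorem 2.* Apply Proposition 1 to $\mathcal S^0=\mathcal S_\infty$, with the fold of Proposition 2.

**The fixed point.** The operator $\mathcal R_p$ is holomorphic on the $\varepsilon_0$-ball around $\mathcal S_\infty$ and maps it into the ball of radius $Cp^{-\alpha/2}$. By Cauchy's estimate, for large $p$ it contracts the closed $\varepsilon_0/2$-ball into itself by a factor of at most $1/2$. It therefore has a real fixed point $\mathcal S_*$, and $\mathcal S_*\to\mathcal S_\infty$ as $p\to\infty$. Define

$$\delta_p=1/d(\mathcal S_*),\qquad\lambda_p=1/a(\mathcal S_*).$$

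Since $f_c=f_g=\Psi$ and $f_{\xi\xi}=-2$, Proposition 1(iii) gives Eq. (3).

**The bifurcation of a constant solution.** A constant solution has an alternating solution of its linearized equations when a $2\times2$ determinant vanishes. For $\mathcal S_\infty$, the equations for such a point are

$$c+\varphi-u^2=0,\qquad\varphi=Wu,\qquad2u+\eta=0.$$

They have a simple root with $c=c^\flat$, and the alternating solution has a nonzero $u$-component. After $\varepsilon_0$ is decreased, this root continues holomorphically to a bifurcation point $c^\flat(\mathcal S)$ for every system in the ball.

**The cascade.** Let $\mathcal S$ be any real system with a fold. Apply Proposition 1 to that fold. For $q\ge q_0(\mathcal S)$, the system $\mathcal S_1=\mathcal R_q\mathcal S$ lies in the $\varepsilon_0/2$-ball around $\mathcal S_\infty$. The systems $\mathcal S_{j+1}=\mathcal R_p\mathcal S_j$ then converge geometrically to $\mathcal S_*$.

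Let $\bar c_j,a_j,d_j$ be the numbers of the step from $\mathcal S_j$ to $\mathcal S_{j+1}$, with $\mathcal S_0=\mathcal S$. They also converge geometrically. Therefore $\delta_p^nd_0\cdots d_{n-1}$ and $\lambda_p^na_0\cdots a_{n-1}$ have finite nonzero limits.

Lift the constant solution of $\mathcal S_n$ at $c^\flat(\mathcal S_n)$ through all $n$ steps. By Proposition 1(ii), this gives a real cycle $Z^{(n)}$ of $\mathcal S$ of minimal period $qp^{n-1}$, with a bifurcation point $c_n$.

Put

$$c_\infty^{(n)}=\bar c_n+d_n\bar c_{n+1}+d_nd_{n+1}\bar c_{n+2}+\cdots,\qquad c_\infty=c_\infty^{(0)}.$$

Then

$$c_n-c_\infty=d_0\cdots d_{n-1}\big(c^\flat(\mathcal S_n)-c^{(n)}_\infty\big).$$

As $n\to\infty$, the last factor tends to

$$c^\flat(\mathcal S_*)-\frac{\bar c(\mathcal S_*)}{1-d(\mathcal S_*)}.$$

For large $p$ this number is close to $c^\flat-c_*$, which is nonzero by Proposition 2. This proves the first law.

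Let $u^{[n]}$ be the $u$-component of the $p$-cycle of $\mathcal S_{n-1}$ obtained in the first lifting step. Then

$$u^{(n)}_{qp^{n-2}}-u^{(n)}_0=a_0\cdots a_{n-2}\big(u^{[n]}_1-u^{[n]}_0\big).$$

The last factor converges as $n\to\infty$. By Proposition 1(iii), for large $p$ its limit is close to $\hat u_1-\hat u_0>0$. This proves the second law. ∎

## 5 Application to the FLM and the FDLM

It remains to find a fold of Eq. (2). It is the counterpart of the orbit $1/2\to1\to0$ of the regular logistic map at $K=4$.

**Proposition 3.** *Let $0\le\kappa_j\le1/8$, $\sum\kappa_j\le1$, and $\kappa_j=\kappa w_j+O(j^{-\nu})$ with $\kappa>0$. Then Eq. (2) has a fold with $1.85<c_*<2.2$.*

*Proof.* Let $1.85\le c\le2.2$ and $|\xi-c|\le1/4$. We put $y_0=\xi$ and solve Eq. (2) for all $t\ne0$.

**The past.** For $t\le-1$, the ratios $r_t=y_t/y_{t+1}$ must satisfy

$$1/r_t=2c-y_t+\sum_j\kappa_jr_{t-1}\cdots r_{t-j}.$$

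If all ratios lie in $[0,1/3]$, the right side is at least $2c-\xi/3\ge3$. The Schauder–Tychonoff theorem, in the product topology, gives a solution with $0<y_t\le3^t\xi$.

**The future.** Put $e_1=2c-y_1$, and $e_t=y_t$ for $t\ge2$. The equations for $t\ge1$ read

$$e_t(2c-e_t)=y_{t+1}-(\kappa*y)_t .$$

Suppose that all $e_t$ lie in $[-0.35,0.14]$. Then the right side lies between $-0.49-\frac18(\frac32\xi+2c+0.35)$ and $0.49$. This interval is contained in

$$[-0.35(2c+0.35),\ 0.14(2c-0.14)].$$

The same theorem therefore gives a solution with all $e_t\in[-0.35,0.14]$. It tends to zero, because $\ell=\limsup|e_t|$ satisfies $(2c-0.14)\ell\le2\ell$.

**The linearization.** It is

$$(\mathcal Lv)_t=a_tv_t-v_{t+1}+(\kappa*v)_t,\qquad a_t=2c-2y_t .$$

The bounds above give

$$a_{-1}\ge2.3,\qquad a_t\ge3.2\ \ (t\le-2),\qquad|a_t|=2c-2e_t\ge3.42\ \ (t\ge1).$$

The off-diagonal row and column sums are at most $2$. So the restriction of $\mathcal L$ to $t\ne0$ is invertible on $\ell^\infty$ and on $\ell^1$. The same diagonal dominance shows that $y$ is unique in the indicated ranges and analytic in $(c,\xi)$.

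Let $v=\partial_\xi y$. The ratio argument gives $0<v_t\le2.3^t$ for $t\le0$, so $\sum_{t\le0}v_t\le1.77$. For $t\ge1$, diagonal dominance gives

$$|v_t|\le\frac{1.77}{8\cdot1.42}<0.16,\qquad\sum_{t\ge1}|v_t|\le\frac{1.77}{1.42}<1.25 .$$

Let $\psi\in\ell^1$ be the adjoint solution:

$$\psi_0=1,\qquad a_s\psi_s=\psi_{s-1}-\sum_j\kappa_j\psi_{s+j}\quad(s\ne0).$$

For $s\ge1$, these equations preserve the bounds $|\psi_s|\le3^{-s}$, because $3+1/16<3.42$. It follows that

$$|\psi_1|\,y_1\le\frac{49}{48}\cdot\frac{2c-e_1}{2c-2e_1}<1.07 .$$

Let $m_-=\sup_{s<0}|\psi_s|$. We have $2.3|\psi_{-1}|\le m_-+3/16$, and $3.2|\psi_s|\le2m_-+3/16$ for $s\le-2$. Thus $m_-<0.16$.

**The tangency.** At $g=0$,

$$f=c^2-2c-(\xi-c)^2+e_1+(\kappa*y)_0,\qquad0\le(\kappa*y)_0\le\xi/16 .$$

Hence $f<0$ for $c=1.85$ and all admissible $\xi$, while $f>0$ at $c=\xi=2.2$. Next,

$$|f_\xi-2(c-\xi)|\le0.16+0.77/8<1/2,$$

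so $f_\xi$ changes sign between $\xi=c-1/4$ and $\xi=c+1/4$.

Differentiating the equations twice in $\xi$ and pairing with $\psi$ gives

$$f_{\xi\xi}=-2\sum_t\psi_tv_t^2\le-2(1-0.04-0.02)<0 .$$

So $f$ has a unique interior maximum in $\xi$. Its value is continuous in $c$ and changes sign. At some $(c_*,\xi)$ we therefore have $f=f_\xi=0$.

**Nondegeneracy.** At this point $\mathcal Lv=0$ and $\psi\mathcal L=0$, including the index $0$. Summing these equations over all indices gives, with $E=2c_*-1+\sum\kappa_j>0$,

$$E\sum_t v_t=2\sum_t v_ty_t,\qquad E\sum_t\psi_t=2\sum_t\psi_ty_t .$$

Since $\xi\ge1.6$ and $y_1\le4.75$,

$$\sum_t v_ty_t\ge\xi-0.16\cdot4.75-0.35\cdot1.25>0,$$

$$\sum_t\psi_ty_t\ge\xi-0.16\,\frac\xi2-1.07-\frac{0.35}6>0 .$$

Therefore $V=\sum v_t$, $f_c=2\sum\psi_ty_t$, and $f_g=\kappa\sum\psi_t$ are all positive. ∎

*Proof of Theorem 1.* By Lemma 1 and Proposition 3, Eq. (2) has a fold for both maps. Apply Theorem 2 with $q=p$. Eq. (2) does not contain $h$, so $p_0$ depends only on $\alpha$. The parameter $K$ is an affine function of $c$, and $x=y/(\theta K)$ with $K_n\to K_\infty>1$. Both limits follow. ∎

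For all orders $1/2\le\alpha<1$, the construction uses the same choice of branches at every level. Nevertheless, by Eq. (3),

$$\frac{\delta_p(\alpha')}{\delta_p(\alpha)}\to\infty\quad\text{as }p\to\infty,\qquad\text{whenever }\alpha'>\alpha .$$

So, unlike in regular maps, the pattern of a cascade does not determine its constants. The order can be recovered from them:

$$\alpha=\lim_{p\to\infty}\frac{\log\delta_p(\alpha)}{2\log p}-1 .$$

## 6 Conclusion

At every order $0<\alpha<1$, the FLM and the FDLM have period-$p$-tupling cascades with universal scaling. They share their constants with every system that has the same memory exponent and a fold. The constants come from a renormalization fixed point close to Eq. (1), in which the memory is a leading term. For this reason they depend on $\alpha$ and grow as powers of $p$.

The proof gives no explicit value of $p_0(\alpha)$ and does not reach $p=2$. The conjecture of [1,8] on period doubling is consistent with our result. If it holds, fractional maps contain both the regular universality class and new classes that are created by memory.
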